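\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\kk}{\mathfrak k}
\newcommand{\diff}{\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Hamiltonian action on complete intersections]{A classical Morse theory for the Hamiltonian action on complete intersections in toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a smooth complete intersection of nef hypersurfaces in a projective toric manifold, for instance a quartic K3 surface or a quintic threefold. We extend the action of an arbitrary Hamiltonian on $W$ to a Hilbert manifold of $H^{1/2}$-loops, in such a way that the Palais-Smale condition holds and no new critical points appear. The construction applies to a general class of manifolds defined by a superpotential. As an application, we prove the homological Arnold inequality for $W$ by finite dimensional Morse theory, without holomorphic curves.
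\end{abstract}

\maketitle

\section{Introduction}

Consider a closed symplectic manifold $(W,\omega)$ and a smooth function $H:\T\times W\to\R$, where $\T:=\R/\Z$. Define $X_H$ by $\imath_{X_H}\omega=-\diff H$. The contractible one-periodic solutions of
\begin{equation}\label{ham}
\dot x=X_H(t,x)
\end{equation}
are the critical points of the \textit{Hamiltonian action}
\begin{equation}\label{action}
x\mapsto\int_{\mathbb D}\bar x^*\omega-\int_\T H(t,x(t))\,\diff t ,
\end{equation}
where $\bar x$ is a disk bounded by $x$. The natural Sobolev exponent for the first term is $1/2$, and loops of this class need not be continuous. So there is no obvious Hilbert manifold on which \eqref{action} has a useful gradient flow. Floer \cite{Fl} replaced the flow by an elliptic equation. For general $W$, multiply covered holomorphic spheres then make virtual techniques necessary \cite{FO,LT,BX}.

Classical variational methods have worked when $W$ is close to being linear. This is the case for tori \cite{CZ}, projective spaces \cite{Fo,AIS}, products of the two \cite{Oh,AS2}, and toric manifolds, which Givental \cite{Gi} treated with generating functions. On cotangent bundles, Asselle and Starostka \cite{AS} proved the Palais-Smale condition on a space of loops of mixed regularity; see \cite{Kr} for a finite dimensional approach. In \cite{AS} they set the goal of finding further symplectic manifolds on which the action has a gradient flow with good compactness properties, and named toric manifolds as a candidate.

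The closed manifolds just listed are all quotients or reductions of vector spaces. In this paper we show that the classical method also reaches manifolds defined by \textit{equations}. Among them are Calabi-Yau manifolds and manifolds of general type, and no semi-positivity is required.

Let a compact connected Lie group $K$ act unitarily on $\C^M$, with quadratic moment map $\Phi:\C^M\to\kk^*$. Let $\tau\in\kk^*$ be fixed by the coadjoint action. Let $F:\C^M\to\C$ be a $K$-invariant homogeneous complex polynomial of degree $D\geq2$; we allow $F=0$. Set
$$C:=\{z\in\C^M\mid \diff F(z)=0\},\qquad P:=C\cap\Phi^{-1}(\tau).$$
Let $C^\circ$ be the open subset of $C$ where $F$ is Morse-Bott, meaning that $C$ is locally a complex submanifold whose tangent space is the kernel of the Hessian of $F$. We assume:
\begin{itemize}
\item[(LG1)] $C\cap\Phi^{-1}(0)=\{0\}$.
\item[(LG2)] $P\subset C^\circ$, and $K$ acts freely on $P$.
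\end{itemize}
By (LG1) and homogeneity, $\Phi|_C$ is proper. Hence the reduction $P/K$ of the K\"ahler manifold $C^\circ$ is a closed symplectic manifold. If it is symplectomorphic to $(W,\omega)$, we call these data a \textit{Landau-Ginzburg presentation} of $W$.

\begin{thm}\label{thm:1}
Let $(W,\omega)$ have a Landau-Ginzburg presentation. Then there are a complete Hilbert manifold $\M$ with a $K$-action, a constant $\kappa_0$, and smooth $K$-invariant multivalued functionals $\A_{H,\kappa}$ on $\M$ extending the Hamiltonian action, such that for all $H\in C^\infty(\T\times W)$ and $\kappa\geq\kappa_0(1+\|H\|_{C^2})$:
\begin{enumerate}
\item[(i)] the $K$-orbits of critical points of $\A_{H,\kappa}$ are in bijection with the one-periodic solutions of \eqref{ham};
\item[(ii)] every sequence in $\M$ along which $\|\diff\A_{H,\kappa}\|\to0$ has a convergent subsequence;
\item[(iii)] for every $H'$, the difference $\A_{H,\kappa}-\A_{H',\kappa}$ is single valued and bounded by $\max|H-H'|$.
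\end{enumerate}
\end{thm}

Here $\M$ is a Hilbert bundle over $K$ with fiber $H^{1/2}(\T,\C^M)$, and the functionals are single valued over the universal cover of $K$. Statement (ii) is the Palais-Smale condition, in the strong form which assumes no bound on the values. Statement (iii) allows one to compare different Hamiltonians.

Taking $F=0$ gives toric manifolds and Grassmannians. The main examples come from the next result. A \textit{toric complete intersection} is the non-empty zero set $W$ of a transverse section of $L_1\oplus\dots\oplus L_r$, where $r\geq0$ and the $L_i$ are nef line bundles on a smooth projective toric variety $V$. We give $W$ any K\"ahler form whose class is the restriction of a K\"ahler class of $V$. This class need not be rational.

\begin{thm}\label{thm:2}
Every toric complete intersection has a Landau-Ginzburg presentation in which $K$ is a torus.
\end{thm}

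Thus Theorem \ref{thm:1} applies to all smooth complete intersections in $\C\mathbb P^n$, to closed oriented surfaces of every genus (curves in $\C\mathbb P^1\times\C\mathbb P^1$), and to all products of these. To our knowledge, no such variational setting was known even for a K3 surface. The resulting Morse theory detects all the rational homology of $W$:

\begin{thm}\label{thm:3}
Let $W$ be a toric complete intersection. If all one-periodic solutions of \eqref{ham} are non-degenerate, then there are at least $\dim H^*(W;\Q)$ of them.
\end{thm}

This inequality is known for all closed symplectic manifolds by virtual techniques \cite{FO,LT,BX}. The new results of this paper are Theorems \ref{thm:1} and \ref{thm:2}; in Theorem \ref{thm:3} only the proof is new. Without non-degeneracy, Arnold's cup-length bound fails within our class \cite{OAI,Ji}. We do not know whether Theorem \ref{thm:1} has an analogue for every closed symplectic manifold, or even for every projective manifold.

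The idea behind Theorem \ref{thm:1} is the following. We never restrict $H^{1/2}$-loops to a submanifold. Instead, we add to the Hamiltonian a large multiple of $\re F$, damped so as to grow quadratically. The Hamiltonian flow of $\re F$ is the gradient flow of $\im F$, and Euler's identity shows that $\im F$ remains a Lyapunov function after the damping. This forces all periodic orbits into $C$. Applied at infinity, the same fact bounds Palais-Smale sequences.

Several ingredients are borrowed. The description of a complete intersection as the critical set of $\sum p_if_i(x)$ is Witten's gauged linear sigma model \cite{Wi}. Lagrange multipliers for the moment map appear in \cite{Fo,Gi,CGS}. The use of loop rotation follows the equivariant Morse theory of Atiyah and Bott \cite{AB} and Givental's picture of equivariant Floer theory \cite{Gi2}.

\vspace{2mm}

\textbf{Structure of the paper.} Section 2 contains the functional setting and the proof of Theorem \ref{thm:1}. Theorem \ref{thm:2} is proved in Section 3, and Theorem \ref{thm:3} in Section 4.

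\section{The Hamiltonian action functional}

Fix a Landau-Ginzburg presentation of $W$. We write $\langle\cdot,\cdot\rangle$ for the real scalar product of $\C^M$, and set $\lambda_0:=\frac12\langle iz,\diff z\rangle$ and $\omega_0:=\diff\lambda_0$. Then $X_H=i\nabla H$. For $\xi\in\kk$, the function $\Phi_\xi(z)=\frac12\langle-i\xi z,z\rangle$ generates the vector field $z\mapsto\xi z$. Every $K$-invariant Hamiltonian preserves $\Phi$.

\subsection{A special Hamiltonian function}
Define the $K$-invariant functions
$$\psi(z):=(1+|z|^2)^{1-D/2},\qquad G:=\psi\re F,\qquad G_\infty(z):=|z|^{2-D}\re F(z).$$
All derivatives of $G$ of order at least two are bounded. The map $\nabla G_\infty$ is Lipschitz and homogeneous of degree one, and $\nabla G-\nabla G_\infty$ is bounded. Write $|\partial F|^2:=\sum_j|\partial F/\partial z_j|^2$. Euler's identity gives
\begin{equation}\label{euler}
D\,|F(z)|\leq|z|\,|\partial F(z)|.
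\end{equation}
In particular $F$, $G$ and $\nabla G$ vanish on $C$.

\begin{lem}\label{lem:lyap}
We have $\diff(\im F)[X_G]\geq\frac2D\,\psi\,|\partial F|^2$. On $\C^M\setminus\{0\}$ the same holds for $G_\infty$, with $|z|^{2-D}$ in place of $\psi$.
\end{lem}

\begin{proof}
The Cauchy-Riemann equations give $i\nabla\re F=\nabla\im F$, and this vector has norm $|\partial F|$. Hence
$$X_G=\psi\Big(\nabla\im F-(D-2)\frac{\re F}{1+|z|^2}\,iz\Big).$$
By homogeneity, $\diff(\im F)[iz]=D\re F$. Using \eqref{euler} we obtain
$$\diff(\im F)[X_G]=\psi\Big(|\partial F|^2-D(D-2)\frac{(\re F)^2}{1+|z|^2}\Big)\geq\psi\,|\partial F|^2\Big(1-\frac{D-2}D\Big).$$
For $G_\infty$, replace $1+|z|^2$ by $|z|^2$.
\end{proof}

We now extend $H$ to $\C^M$. Pull $H$ back to $P$. Using an equivariant tubular neighborhood of $P$ in $C^\circ$ and an invariant cut-off function, extend it to a $K$-invariant function $h$ on $\T\times C^\circ$ with compact support. For $z\in C^\circ$ near this support and for small $v\perp T_zC^\circ$, put
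$$\widetilde H(t,z+v):=\chi(|v|)\,h(t,z),$$
where $0\leq\chi\leq1$ equals $1$ near $0$ and has small support. Extend $\widetilde H$ by zero. We make all choices independently of $H$. Then $H\mapsto\widetilde H$ is linear, $\max|\widetilde H|\leq\max|H|$, and the support of $\widetilde H$ lies in a fixed thin tube which meets $C$ only at $v=0$. Finally, set
$$\widehat H:=\widetilde H+\kappa G.$$

Along $C^\circ$ the vector $\nabla\widehat H$ is tangent to $C^\circ$. So is $X_{\widehat H}$, because $C^\circ$ is complex. Therefore the flow $\varphi^t$ of $\widehat H$ restricts on $C^\circ$ to the flow of $h$, and it fixes $C\setminus C^\circ$. It preserves $P$ and induces the flow of $H$ on $P/K$.

\begin{lem}\label{lem:conf}
There is $\kappa_0$ such that, for $\kappa\geq\kappa_0(1+\|H\|_{C^2})$,
\begin{equation}\label{lyap}
\diff(\im F)[X_{\widehat H}]\geq\psi\,|\partial F|^2\quad\text{on }\T\times\C^M.
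\end{equation}
If $z$ is an orbit of $\widehat H$ or of $\kappa G_\infty$ with $z(1)\in K\cdot z(0)$, then $z$ lies in $C$.
\end{lem}

\begin{proof}
At a point $z+v$ of the tube we have
\begin{align*}
\diff(\im F)(z+v)&=\Hess_z(\im F)(v,\cdot)+O(|v|^2),\\
X_{\widetilde H}(t,z+v)&=X_{\widetilde H}(t,z)+O(\|H\|_{C^2}|v|).
\end{align*}
The vector $X_{\widetilde H}(t,z)$ is tangent to $C^\circ$, so it lies in the kernel of the Hessian. Thus $\diff(\im F)[X_{\widetilde H}]=O(\|H\|_{C^2}|v|^2)$. On the other hand, the Morse-Bott condition bounds $\psi|\partial F|^2$ from below on the tube by a positive multiple of $|v|^2$. Now \eqref{lyap} follows from Lemma \ref{lem:lyap}.

If $z(1)\in K\cdot z(0)$, then $\im F(z(1))=\im F(z(0))$. By \eqref{lyap} or Lemma \ref{lem:lyap}, $\partial F$ vanishes along $z$. Note that an orbit of $\kappa G_\infty$ through the origin is constant.
\end{proof}

From now on $\kappa$ is as in Lemma \ref{lem:conf}, and we omit it from the notation.

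\subsection{The setting}
Our Hilbert manifold is the space of twisted loops
$$\M:=\big\{(g,z)\in K\times H^{1/2}_{\mathrm{loc}}(\R,\C^M)\ \big|\ z(t+1)=g^{-1}z(t)\big\}.$$
An element $u\in K$ acts by $(g,z)\mapsto(ugu^{-1},uz)$. On a small ball $O\subset K$, choose a smooth family of paths $\gamma_g:\R\to K$ with $\gamma_g(0)=1$ and $\gamma_g(t+1)=\gamma_g(t)g$. Then $x(t):=\gamma_g(t)z(t)$ is one-periodic, and $(g,z)\mapsto(g,x)$ is a chart with values in $O\times H^{1/2}(\T,\C^M)$. The changes of chart multiply $x$ by smooth loops in $K$ which depend smoothly on $g$. So $\M$ is a smooth Hilbert bundle over $K$. A metric on $K$, a bundle metric and a compatible connection determine a complete Riemannian metric on $\M$. Any choice will do.

We regard $\tau$ as a closed bi-invariant one-form on $K$ and define
$$\A_H(g,z):=\int_0^1z^*\lambda_0-\int_0^1\widehat H(t,z(t))\,\diff t+\int_1^g\tau .$$
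Only the last term is multivalued. In a chart, $\eta_g:=\dot\gamma_g\gamma_g^{-1}$ is a loop in $\kk$, and
\begin{equation}\label{chart}
\A_H(g,x)=\int_0^1\Big(\frac12\langle-i\dot x,x\rangle-(\Phi(x)-\tau)(\eta_g)-\widehat H(t,x)\Big)\diff t .
\end{equation}
The first term is a bounded quadratic form on $H^{1/2}$, so this formula gives the meaning of $\A_H$ for non-smooth $z$. The functional is smooth because the derivatives of $\widehat H$ of order at least two are bounded; see \cite[Appendix A.3]{HZ}.

This functional extends \eqref{action} in the following sense. Consider a variation through smooth twisted loops in $P$. The boundary term in the variation of $\int z^*\lambda_0$ is $-\tau(g^{-1}\delta g)$, and it cancels the variation of $\int_1^g\tau$. What remains is the variation of \eqref{action} along the projected loops in $W$.

Differentiating \eqref{chart} gives
\begin{align}
\partial_x\A_H&=-i\dot x+i\eta_gx-\nabla\widehat H(t,x)\ \in H^{-1/2},\label{dx}\\
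\partial_g\A_H[\delta g]&=-\int_0^1(\Phi(z)-\tau)(\dot\rho)\,\diff t,\qquad\rho:=\gamma_g^{-1}\delta\gamma_g .\label{dg}
\end{align}
In the second line we used $\delta\eta_g=\mathrm{Ad}_{\gamma_g}\dot\rho$. Notice that $\rho(0)=0$ and $\rho(1)=g^{-1}\delta g$.

\begin{lem}\label{lem:crit}
The point $(g,z)$ is critical for $\A_H$ if and only if $z$ is an orbit of $\widehat H$ contained in $P$.
\end{lem}

\begin{proof}
By \eqref{dx}, $\partial_x\A_H=0$ means that $z$ is an orbit of $\widehat H$. Such an orbit lies in $C$ by Lemma \ref{lem:conf}, and $\Phi(z)$ is constant along it. Then \eqref{dg} equals $-(\Phi(z)-\tau)(g^{-1}\delta g)$. This vanishes for all $\delta g$ exactly when $\Phi(z)=\tau$.
\end{proof}

\subsection{The Palais-Smale condition}

\begin{prop}\label{prop:ps}
Let $(g_n,x_n)$ be a sequence in a chart with $g_n\to g\in O$, and suppose that
$$\|\partial_x\A_H(g_n,x_n)\|_{-1/2}\to0,\qquad|\partial_g\A_H(g_n,x_n)|=O(1+\|x_n\|_{1/2}).$$
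Then a subsequence of $(x_n)$ converges in $H^{1/2}$.
\end{prop}

\begin{proof}
The operator $\mathcal D:=-i\frac{\diff}{\diff t}+\pi$ is an isomorphism $H^{1/2}\to H^{-1/2}$, and $\mathcal D^{-1}:L^2\to H^{1/2}$ is compact. By \eqref{dx},
\begin{equation}\label{fix}
x_n=\mathcal D^{-1}\big(\pi x_n-i\eta_{g_n}x_n+\nabla\widehat H(t,x_n)\big)+o(1)\quad\text{in }H^{1/2}.
\end{equation}
Since $\nabla\widehat H$ grows at most linearly, the claim follows if a subsequence of $(x_n)$ is bounded in $L^2$.

Suppose instead that $R_n:=\|x_n\|_{L^2}\to\infty$, and put $y_n:=x_n/R_n$. Uniformly in $t$,
$$R_n^{-1}\nabla\widehat H(t,x_n)=\kappa\nabla G_\infty(y_n)+O(R_n^{-1}).$$
Divide \eqref{fix} by $R_n$. We find that a subsequence of $(y_n)$ converges in $H^{1/2}$ to a loop $y$ with
$$\|y\|_{L^2}=1,\qquad\dot y=\eta_gy+\kappa X_{G_\infty}(y).$$
So $w:=\gamma_g^{-1}y$ is an orbit of $\kappa G_\infty$ with $w(1)=g^{-1}w(0)$. By Lemma \ref{lem:conf} it lies in $C$, and $\Phi(w)$ is constant.

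We now know that $\|x_n\|_{1/2}=O(R_n)$. Dividing \eqref{dg} by $R_n^2$ and passing to the limit gives $\Phi(w)(g^{-1}\delta g)=0$ for all $\delta g$. Hence $w$ lies in $C\cap\Phi^{-1}(0)$. By (LG1) it vanishes, which contradicts $\|y\|_{L^2}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:crit}, a critical point projects to a one-periodic solution of \eqref{ham}. Conversely, let $z(0)\in P$ lie over the initial point of such a solution. As the action is free, there is a unique $g$ with $\varphi^1(z(0))=g^{-1}z(0)$, and we obtain a critical point. Changing $z(0)$ moves it along its $K$-orbit. This proves (i).

For (ii) we may assume that $g_n$ converges, and work in a chart. The horizontal lift of $\delta g$ at $(g_n,x_n)$ has fiber component of norm $O(\|x_n\|_{1/2}|\delta g|)$. So $\|\diff\A_H\|\to0$ implies the hypotheses of Proposition \ref{prop:ps}. Finally, (iii) follows from $\max|\widetilde H-\widetilde H'|\leq\max|H-H'|$.
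\end{proof}

\section{Proof of Theorem \ref{thm:2}}

The transverse sections of $\bigoplus L_i$ form a Zariski open, hence connected, set. Cohomologous K\"ahler forms on $W$ form a convex set. By Moser's theorem we may therefore choose both the section and the K\"ahler form as we like. For the standard toric facts used below see \cite{CLS,Gu}.

\subsection{The presentation}
Let $u_1,\dots,u_N\in\Z^n$ be the primitive generators of the rays of the fan of $V$. The K\"ahler class and the bundles $L_i$ correspond to polytopes
$$\Delta=\{m\in\R^n\mid\langle m,u_j\rangle+\tau_j\geq0\ \ \forall j\},\qquad\Delta_i=\{m\in\R^n\mid\langle m,u_j\rangle+d_{ij}\geq0\ \ \forall j\},$$
with $\tau_j\in\R$ and $d_{ij}\in\Z$. As $L_i$ is nef, it is globally generated and $\Delta_i$ has integral vertices. Support functions of nef classes add, so for $s,t_i\geq0$
\begin{equation}\label{mink}
\Big\{m\ \Big|\ \langle m,u_j\rangle+s\tau_j+\sum_it_id_{ij}\geq0\ \ \forall j\Big\}=s\Delta+\sum_it_i\Delta_i .
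\end{equation}

To obtain a homogeneous potential we add one redundant inequality. Put $u_0:=-\sum_{j\geq1}u_j$. Choose $\tau_0$ and positive integers $d_{i0}$ so large that the inequalities with $j=0$ hold strictly on $\Delta$ and on each $\Delta_i$. We also arrange that $\sum_{j=0}^Nd_{ij}=D-1$ for all $i$, with a common $D\geq2$.

Let $K$ be the kernel of the homomorphism $\T^{N+1}\to\T^n$ defined by $u_0,\dots,u_N$. It is a torus, since these vectors generate $\Z^n$. We have
$$\kk^*=\R^{N+1}/\{(\langle m,u_j\rangle)_j\mid m\in\R^n\},$$
and $K$ acts on $\C^{N+1}$ with moment map $\mu(x)=[(\pi|x_j|^2)_j]$. Put $\tau:=[(\tau_j)_j]$ and $d_i:=[(d_{ij})_j]$.

On $\mu^{-1}(\tau)$ the coordinate $x_0$ does not vanish. Normalizing it to $1$ with the complexified torus, we recover the usual quotient construction of $V$. So $K$ acts freely on $\mu^{-1}(\tau)$, and the quotient is $V$ with a K\"ahler form in the given class. The monomials
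$$\prod_{j=0}^Nx_j^{\langle m,u_j\rangle+d_{ij}},\qquad m\in\Delta_i\cap\Z^n,$$
have degree $D-1$ and weight $d_i$, and they give a basis of the sections of $L_i$. Let $f_i$ be a linear combination of them. Let $K$ act on a new coordinate $p_i$ with weight $-d_i$, and define on $\C^M:=\C^{N+1}\times\C^r$
$$F(x,p):=\sum_{i=1}^rp_if_i(x).$$
This polynomial is invariant and homogeneous of degree $D$. The moment map is $\Phi(x,p)=\mu(x)-\pi\sum_i|p_i|^2d_i$.

For $I\subset\{1,\dots,r\}$, let $U_I$ be the open set of those $x$ at which, for each $i\in I$, some monomial of $L_i$ is non-zero. Over $U_I$ the evaluation $(f,x)\mapsto(f_i(x))_{i\in I}$ is a submersion. By Sard's theorem we can choose $f=(f_1,\dots,f_r)$ so that
\begin{equation}\label{generic}
0\text{ is a regular value of }(f_i)_{i\in I}:U_I\to\C^I\text{ for every }I.
\end{equation}
As the $L_i$ are globally generated, $\mu^{-1}(\tau)\subset U_{\{1,\dots,r\}}$. So $f$ defines a transverse section, and we take $W$ to be its zero set.

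\subsection{The proof}
Let $(x,p)\in C$ satisfy $\Phi(x,p)=s\tau$ with $s\in\{0,1\}$. We claim that $p=0$. Put $t_i:=\pi|p_i|^2$ and $I:=\{i\mid t_i>0\}$. For some $m\in\R^n$ we have
$$\pi|x_j|^2=\langle m,u_j\rangle+s\tau_j+\sum_it_id_{ij},\qquad j=0,\dots,N.$$
By \eqref{mink} we can write $m=sm_0+\sum t_im_i$ with $m_0\in\Delta$ and $m_i\in\Delta_i$. Then
\begin{equation}\label{sum}
\pi|x_j|^2=s\big(\langle m_0,u_j\rangle+\tau_j\big)+\sum_{i\in I}t_i\big(\langle m_i,u_j\rangle+d_{ij}\big),
\end{equation}
and all terms on the right are non-negative.

Let $i\in I$. By \eqref{sum}, $m_i$ lies in the face of $\Delta_i$ on which $\langle\cdot,u_j\rangle+d_{ij}=0$ for all $j$ with $x_j=0$. This face is thus non-empty, and the monomial attached to any of its vertices does not vanish at $x$. Hence $x\in U_I$. But $(x,p)\in C$ means that $f(x)=0$ and $\sum_{i\in I}p_i\,\diff f_i(x)=0$. By \eqref{generic}, $I$ is empty, as claimed.

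If $s=0$, then \eqref{sum} gives $x=0$. This is (LG1). For $s=1$ we find
$$P=\{(x,0)\mid\mu(x)=\tau,\ f(x)=0\}.$$
The map $\diff f$ is onto at these points, so $C=\{p=0,\ f=0\}$ near $P$. There the Hessian of $F$ is the quadratic form
\begin{equation}\label{hessF}
(\delta x,\delta p)\mapsto2\sum_i\delta p_i\,\diff f_i[\delta x],
\end{equation}
whose kernel is $TC$. So (LG2) holds, and $P/K=W$ with the form induced from $V$. \qed

\section{Proof of Theorem \ref{thm:3}}

We use the presentation of Section 3 and write $K=\R^k/\Z^k$. Note that $\tau\neq0$, by (LG1) and (LG2). Let $\nu$ be the number of one-periodic solutions of \eqref{ham}, and let $B:=\dim H^*(W;\Q)$. We compare $\A_H$ with $\A_0$, using the same $\kappa$ for both.

With $\gamma(t)=\exp(t\eta)$, formula \eqref{chart} defines single valued functionals of $(x,\eta)\in H^{1/2}(\T,\C^M)\times\R^k$. They satisfy
\begin{equation}\label{deck}
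\A_H(\exp(ta)x,\eta+a)=\A_H(x,\eta)+\tau(a),\qquad a\in\Z^k.
\end{equation}
So each periodic solution gives a lattice of critical orbits, and an interval of values may contain infinitely many of them. We therefore use sublevel sets whose level varies slowly with $\eta$, and count critical orbits per unit volume.

\subsection{The key propositions}
Since $\Phi|_C$ is proper, there is $\epsilon\in(0,1)$ such that for $|\sigma-\tau|\leq\epsilon$ the following holds. The set $P_\sigma:=C\cap\Phi^{-1}(\sigma)$ is close to $P$, the quotient $P_\sigma/K$ is diffeomorphic to $W$, and the map induced on it by $\varphi^1$ has exactly $\nu$ fixed points, all non-degenerate. Represent them by smooth maps $\sigma\mapsto(z_j(\sigma),\eta_j(\sigma))\in P_\sigma\times\R^k$ with
$$\exp(\eta_j(\sigma))\,\varphi^1(z_j(\sigma))=z_j(\sigma),\qquad j=1,\dots,\nu.$$
Decreasing $\epsilon$, we may assume that $\epsilon|\diff\eta_j|\leq\frac12$. A \textit{profile} is a smooth function $\ell:\R^k\to\R$ with $|\diff\ell|\leq\epsilon$ and $|\Hess\ell|\leq\epsilon$. Profiles form a convex set.

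\begin{prop}\label{prop:mb}
For every profile $\ell$, the functionals $\A_0-\ell(\eta)$ and $\A_H-\ell(\eta)$ are Morse-Bott.
\begin{enumerate}
\item[(i)] The critical set of $\A_0-\ell$ is the union over $a\in\Z^k$ of the manifolds
$$P^a:=\{(\exp(ta)z,a)\mid z\in P_{\tau-\diff\ell(a)}\},$$
and $\A_0=\tau(a)$ on $P^a$.
\item[(ii)] The critical set of $\A_H-\ell$ consists of one free $K$-orbit for each pair $(j,a)\in\{1,\dots,\nu\}\times\Z^k$. On this orbit, $|\eta-a|$ and $|\A_H-\tau(a)|$ are bounded by a constant $c_1$ independent of $j$, $a$ and $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $x=\exp(t\eta)z$. As in Lemma \ref{lem:crit}, a point is critical if and only if $z$ is an orbit contained in $C$ and
\begin{equation}\label{eqs}
\exp(\eta)z(1)=z(0),\qquad\sigma:=\Phi(z)=\tau-\diff\ell(\eta).
\end{equation}
For $H=0$ the flow is the identity on $C$, which gives (i). For $H$, the solutions of \eqref{eqs} are given by
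$$z(0)\in K\cdot z_j(\sigma),\qquad\eta=\eta_j(\tau-\diff\ell(\eta))+a.$$
The right-hand side of the last equation is a contraction in $\eta$, so there is exactly one solution. The bounds in (ii) follow from \eqref{deck} and the compactness of the range of $\sigma$.

An element of the kernel of the Hessian is a pair $(\delta z,\delta\eta)$, where $\delta z$ solves the linearized equation along $z$ and
\begin{equation}\label{lin}
\exp(\eta)\delta z(1)+\delta\eta\cdot z(0)=\delta z(0),\qquad\delta\sigma:=\diff\Phi[\delta z(0)]=-\Hess\ell[\delta\eta].
\end{equation}
We first show that $\delta z(0)$ is tangent to $C$. The flow preserves $C^\circ$, so \eqref{lyap} bounds $\im F\circ\varphi^1-\im F$ from below near $z(0)$ by a positive multiple of $\dist(\cdot,C)^2$. Therefore
$$\Hess_{z(1)}(\im F)(\delta z(1),\delta z(1))>\Hess_{z(0)}(\im F)(\delta z(0),\delta z(0))$$
unless $\delta z(0)\in TC$. But the two sides are equal by \eqref{lin}, because $F$ is invariant and $\delta\eta\cdot z(0)\in TC$ lies in the kernel of the Hessian.

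For $H=0$ it follows that $\delta z$ is constant. Then \eqref{lin} gives $\delta\eta=0$ and $\delta\sigma=0$, so our vector is tangent to $P^a$.

For $H$ we may assume $z(0)=z_j(\sigma)$. Subtract $(\diff z_j[\delta\sigma],\diff\eta_j[\delta\sigma])$ from $(\delta z(0),\delta\eta)$. The difference still solves the first equation in \eqref{lin}, and its first component is tangent to $P_\sigma$. By non-degeneracy this component is tangent to the $K$-orbit, and then the second component vanishes. So $\delta\eta=-\diff\eta_j\Hess\ell[\delta\eta]$, which forces $\delta\eta=0$ and $\delta\sigma=0$. Thus our vector is tangent to the $K$-orbit.
\end{proof}

We now pass to finite dimensions. Fix $R>0$ and let $\mathcal B\subset\R^k$ be the open ball of radius $R+1$. Let $\Lambda$ bound the sum of the norms of the Hessians of $\widetilde H$, $\kappa G$ and $\Phi_\eta$, for $\eta\in\mathcal B$. Choose an integer $m_0\geq\Lambda/\pi$, and split $H^{1/2}=E^-\oplus E\oplus E^+$ into the Fourier modes $m<-m_0$, $|m|\leq m_0$ and $m>m_0$.

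The functional $\A_H$ is uniformly concave along $E^-$ and uniformly convex along $E^+$. By the saddle point reduction \cite{Am,CZ}, for each $(\xi,\eta)\in E\times\mathcal B$ it has a unique critical point in the variables $(x^-,x^+)$, which depends smoothly on $(\xi,\eta)$. The critical value is
$$S_H(\xi,\eta):=\min_{x^+}\max_{x^-}\A_H(x^-+\xi+x^+,\eta).$$
Define $S_0$ in the same way. For $S\in\{S_0,S_H\}$, the critical points of $S-\ell$ and the kernels of their Hessians correspond to those in Proposition \ref{prop:mb}. Both functions are $K$-invariant, and $S_0$ is also invariant under the time shift $x\mapsto x(\cdot+\theta)$, $\theta\in\T$. Moreover,
\begin{equation}\label{close}
|S_H-S_0|\leq c:=1+\max|H|.
\end{equation}

Call two profiles $\ell_0\leq\ell_1$ an \textit{admissible pair} if they agree for $|\eta|\geq R$ and $0$ is a regular value of the four functions $S_0-\ell_i$ and $S_H-\ell_i$. We write
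$$(S;\ell_0,\ell_1):=\big(\{S<\ell_1\},\{S<\ell_0\}\big),$$
a pair of open subsets of $E\times\mathcal B$. Below, $H_K^*$ is Borel cohomology with rational coefficients.

\begin{prop}\label{prop:count}
For every admissible pair,
\begin{align*}
\dim H_K^*(S_H;\ell_0,\ell_1)&\leq\nu\cdot\#\big\{a\in\Z^k\ \big|\ |a|\leq R+c_1,\ \ell_0(a)-2c_1\leq\tau(a)\leq\ell_1(a)+2c_1\big\},\\
\dim H_K^*(S_0;\ell_0,\ell_1)&=B\cdot\#\big\{a\in\Z^k\ \big|\ \ell_0(a)<\tau(a)<\ell_1(a)\big\}.
\end{align*}
\end{prop}

\begin{proof}
\textbf{Step 1.} \textit{A Morse-Bott function.} Let $S\in\{S_0,S_H\}$. Put $U:=\{\ell_0<\ell_1\}$ and $\ell_s:=(1-s)\ell_0+s\ell_1$, and consider
$$\Theta:=\frac{S-\ell_0}{\ell_1-\ell_0}:E\times U\to\R .$$
By excision, $H_K^*(S;\ell_0,\ell_1)=H_K^*(\{\Theta<1\},\{\Theta<0\})$. We have $\Theta-s=(S-\ell_s)/(\ell_1-\ell_0)$. So the critical manifolds of $\Theta$ at level $s\in[0,1]$ are those of $S-\ell_s$ at level $0$ which lie over $U$, and the Hessians differ by a positive factor. In particular, $0$ and $1$ are regular values of $\Theta$.

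Multiply the Euclidean metric of $E\times U$ by $(\ell_1-\ell_0)^{-2}$. The result is complete, because $\ell_1-\ell_0$ is bounded, Lipschitz, and zero on $\partial U$. In this metric, the norm of $\diff\Theta$ at level $s$ is the Euclidean norm of $\diff(S-\ell_s)$.

Take a sequence in $\Theta^{-1}([0,1])$ along which this norm tends to zero. At the corresponding saddle points, the $x$-derivative of the action tends to zero and the $\eta$-derivative is bounded. By Proposition \ref{prop:ps}, a subsequence converges in $E\times\overline U$. On $\partial U$ we have $\ell_0=\ell_1$ and $\diff\ell_0=\diff\ell_1$. A limit over $\partial U$ would therefore be a critical point of $S-\ell_0$ at level $0$, which is excluded.

Thus $\Theta$ satisfies the Palais-Smale condition on $\Theta^{-1}([0,1])$. By equivariant Morse theory \cite{Wa}, $\{\Theta\leq1\}$ is obtained from $\{\Theta\leq0\}$, up to equivariant homotopy, by attaching the negative disk bundles of the critical manifolds. At the regular levels $0$ and $1$, open and closed sublevel sets are equivariantly homotopy equivalent.

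\vspace{1mm}
\textbf{Step 2.} \textit{The bound for $S_H$.} Fix $(j,a)$. The corresponding critical orbit of $\A_H-\ell_s$ depends smoothly on $s$. Its critical value has derivative $-(\ell_1-\ell_0)(\eta(s))\leq0$, and the inequality is strict when $\eta(s)\in U$. So each $(j,a)$ gives at most one critical orbit of $\Theta$ in $\Theta^{-1}([0,1])$. If it gives one, then $a$ lies in the stated set by Proposition \ref{prop:mb}(ii). Each such orbit is free, and so contributes one dimension to the Morse inequalities in $H_K^*$.

\vspace{1mm}
\textbf{Step 3.} \textit{The negative bundles for $S_0$ are orientable.} For $S=S_0$ there is exactly one critical manifold $P^a$ in $\Theta^{-1}([0,1])$ for each $a$ with $\ell_0(a)<\tau(a)<\ell_1(a)$. The torus $\widehat K:=K\times\T$ acts, the second factor by time shift. The circle
$$\T_a:=\{(\exp(-\theta a),\theta)\mid\theta\in\T\}$$
fixes $P^a$ pointwise. The part of the negative bundle on which $\T_a$ acts with non-zero weights has a complex structure. It remains to treat the fixed part.

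The loops fixed by $\T_a$ are $\exp(ta)z$ with $z\in\C^M$, and they lie in $E$. By uniqueness the saddle point over such a loop is fixed too, so it has $x^\pm=0$. Hence on the fixed set
$$S_0=\tau(\eta)-\Phi(z)(\eta-a)-\kappa G(z).$$
The normal space to $P^a$ in the fixed set is $(T_zC)^\perp\oplus i\kk z\oplus\kk$. Since $\diff\Phi$ vanishes on $(T_zC)^\perp$, the Hessian of $S_0-\ell_s$ splits into two non-degenerate forms. The first is a negative multiple of the real part of \eqref{hessF} on $(T_zC)^\perp$, and it vanishes on the space $\C^r$ of $p$-directions. The second lives on $i\kk z\oplus\kk$ and vanishes on $i\kk z$.

So $\C^r\oplus i\kk z$ is an isotropic subspace of half the dimension, and it projects isomorphically onto the negative eigenspace. The fixed part of the negative bundle is therefore trivial.

\vspace{1mm}
\textbf{Step 4.} \textit{The equality for $S_0$.} Write $H^*_{\widehat K}(\mathrm{pt})=\Q[y_1,\dots,y_k,u]$, where $u$ comes from the factor $\T$. By Step 3 and the Thom isomorphism, $P^a$ contributes, up to a shift of degree, the module
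$$M_a:=H^*_{\widehat K}(P^a)\cong H^*(W)\otimes\Q[u].$$
Here we used $\widehat K=K\times\T_a$. The class $y_j+a_ju$ comes from a character which is trivial on $\T_a$. So it acts on $M_a$ as an element of $H^2(W)$, hence nilpotently. It follows that $y_j+a_j'u$ acts injectively on $M_a$ whenever $a_j'\neq a_j$.

Attach the critical manifolds level by level, and consider the connecting homomorphism from the relative $\widehat K$-cohomology obtained so far to a new summand $M_a$. For each earlier $a'$ choose $j$ with $a_j'\neq a_j$. A product of powers of the classes $y_j+a_j'u$ annihilates the source and acts injectively on the target. So the connecting homomorphism is zero.

Consequently $H^*_{\widehat K}(S_0;\ell_0,\ell_1)$ is a free $\Q[u]$-module, whose rank is $B$ times the number of critical manifolds $P^a$. By the Gysin sequence, $H_K^*(S_0;\ell_0,\ell_1)$ is its quotient by $u$.
\end{proof}

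\subsection{The proof}
Fix a smooth non-decreasing function $\vartheta:[0,\infty)\to[0,\infty)$ such that $\vartheta(0)=0$, $\vartheta(t)=t$ for large $t$, and $\vartheta=c$ on some interval of positive length. Then $|\vartheta-c|$ is smooth. Fix a smooth function $\beta\geq0$, supported in the unit ball of $\R^k$, with $\beta(0)>0$ and $|\diff\beta|<|\tau|$. Set
$$b(\eta):=\vartheta\big(R\,\beta(\eta/R)\big).$$
If $|\diff\beta|$ is small enough, then $b$ and $|b-c|$ are profiles for all large $R$.

By \eqref{close} there are inclusions of pairs
\begin{equation}\label{incl1}
(S_0;-b-c,b-c)\subset(S_H;-b,b)\subset(S_0;c-b,b+c).
\end{equation}
Their composition also factors as
\begin{equation}\label{incl2}
\begin{aligned}
(S_0;-b-c,b-c)&\subset(S_0;-|b-c|,b-c)\\
&\subset(S_0;c-b,|b-c|)\subset(S_0;c-b,b+c).
\end{aligned}
\end{equation}
By Proposition \ref{prop:mb}, each function $S-\ell$ has finitely many critical values. After adding one generic constant in $[0,1]$ to all these profiles, every pair below is admissible. We omit this constant, since it does not affect the counts.

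The middle inclusion in \eqref{incl2} is an excision. The first and the last fit into exact sequences of triples, whose third terms are the cohomologies of
\begin{equation}\label{thin}
(S_0;-b-c,-|b-c|)\qquad\text{and}\qquad(S_0;|b-c|,b+c).
\end{equation}
So the rank of the map which the composition induces in $H_K^*$ is at least $\dim H_K^*(S_0;-|b-c|,b-c)$ minus the dimensions of the cohomologies of the two pairs \eqref{thin}. By \eqref{incl1}, this rank is at most $\dim H_K^*(S_H;-b,b)$.

It remains to count lattice points. The bounded open set
$$\Omega:=\{\eta\in\R^k\mid|\tau(\eta)|<\beta(\eta)\}$$
has volume $v>0$. The set $\{|\tau|=\beta\}$ has measure zero, because $|\diff\beta|<|\tau|$. Moreover, $b-R\beta(\cdot/R)$ is bounded independently of $R$. Rescale $\Z^k$ by $1/R$ and apply Proposition \ref{prop:count}. As $R\to\infty$,
\begin{align*}
\dim H_K^*(S_H;-b,b)&\leq\nu\,vR^k+o(R^k),\\
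\dim H_K^*(S_0;-|b-c|,b-c)&=B\,vR^k+o(R^k).
\end{align*}
The lattice points counted for the pairs \eqref{thin} satisfy $|a|\leq R$ and $|\tau(a/R)|=\beta(a/R)+O(1/R)$, so there are $o(R^k)$ of them. Altogether
$$\nu\,vR^k\geq B\,vR^k-o(R^k).$$
Dividing by $vR^k$ and letting $R\to\infty$ gives $\nu\geq B$. \qed

\end{document}
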